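\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cl}{Claim}
\newtheorem*{stmt}{Statement A}

\newcommand{\wpi}{\widetilde{\pi}}

\title[Sequences that are not potentially $H$-graphic]{A short proof and a correction of the shape theorem for sequences that are not potentially $H$-graphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graphic sequence is \emph{potentially $H$-graphic} if some graph with that degree sequence has a subgraph isomorphic to $H$. Let $H$ have order $k$ and independence number $\alpha$. In 2013, Erbes, Ferrara, Martin and Wenger stated that a sequence that is degree sufficient for $H$, but not potentially $H$-graphic, falls below a specific extremal sequence once at most $k$ terms are leveled off and a total of at most $(6\alpha+3)k^2+\alpha^3k$ is subtracted.

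We show that this statement is false for some graphs $H$, and we determine exactly which. For every other $H$ we give a short, self-contained proof with the smaller bound $8k^2$, whose order is best possible. The same proof covers all $H$ after a change in the choice of extremal sequence. It uses only two edge exchanges and double counting.
\end{abstract}

\maketitle

\section{Introduction}

Graphs here are finite and simple. We write $d(x)$, $N(x)$ and $N[x]=N(x)\cup\{x\}$ for the degree, neighborhood and closed neighborhood of a vertex $x$, with a subscript to name the graph when needed. A vertex $x$ \emph{misses} a vertex $y$ if $y\notin N[x]$. The join of graphs is denoted by $\vee$, and $z^+=\max\{z,0\}$.

A nonincreasing sequence $\pi=(d_1,\ldots,d_n)$ is \emph{graphic} if it lists the degrees of a graph, called a \emph{realization} of $\pi$. Exponents in a sequence denote multiplicities. Throughout, $H$ is a graph with at least one edge, order $k$, independence number $\alpha$ and degree sequence $(h_1,\ldots,h_k)$. We call $\pi$ \emph{potentially $H$-graphic} if one of its realizations contains $H$, and \emph{degree sufficient for $H$} if $n\ge k$ and $d_j\ge h_j$ for $j\le k$. One sequence \emph{majorizes} another of the same length if it is at least as large in every position.

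Erd\H{o}s \cite{Erd} proved that the degree sequence of a $K_{r+1}$-free graph is majorized by that of an $r$-partite graph, and Pikhurko and Taraz \cite{PT} obtained an approximate version for every forbidden subgraph. Our subject is the analogue, due to Erbes, Ferrara, Martin and Wenger \cite{EFMW}, for sequences that are not potentially $H$-graphic. We first describe the sequences that take the place of the $r$-partite graphs.

\subsection{The Potential Function}

Erd\H{o}s, Jacobson and Lehel \cite{EJL} asked for the least even number $\sigma(H,n)$ such that a sum of at least $\sigma(H,n)$ forces an $n$-term graphic sequence to be potentially $H$-graphic. For $\alpha<i\le k$, let $\nabla_i$ be the least maximum degree of an $i$-vertex induced subgraph of $H$, and put
\[
\ell_i=i-\nabla_i,\qquad \wpi_i(H,n)=\bigl((n-1)^{k-i},\,(k-\ell_i-1)^{n-k+i}\bigr),
\]
where the last term is lowered by $1$ if the sum is odd. Let $i^*$ be the least $i$ that minimizes $2i-\nabla_i=i+\ell_i$. Ferrara, LeSaulnier, Moffatt and Wenger \cite{FLMW} showed that no $\wpi_i(H,n)$ is potentially $H$-graphic, and that the sum of $\wpi_{i^*}(H,n)$ is $\sigma(H,n)-o(n)$.

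Since $i^*\ge\alpha+1$ and $\nabla_{\alpha+1}\ge1$, the choice of $i^*$ gives
\begin{equation}\label{eq:ell}
\ell_{i^*}\le\ell_{\alpha+1}\le\alpha .
\end{equation}

\subsection{Main Results}

Following \cite{EFMW}, we say that $\pi$ is \emph{$([a_1,a_2],b)$-close} to $\pi'$ if the following two steps can turn $\pi$ into a sequence majorized by $\pi'$. First, replace each of $d_{a_1},\ldots,d_{a_2}$ by $d_{a_2}$ (\emph{leveling off}). Second, lower some terms by a total of at most $b$ (\emph{editing}).

Sequences that are not degree sufficient for $H$ are handled in a few lines in \cite[Theorem~5]{EFMW}. The main theorem of that paper concerns the remaining sequences. (All of our references to \cite{EFMW} are to the arXiv version.)

\begin{stmt}[{\cite[Theorem 6]{EFMW}}]
Every $n$-term graphic sequence that is degree sufficient for $H$ but not potentially $H$-graphic is $([k-i^*+1,k],\,(6\alpha+3)k^2+\alpha^3k)$-close to $\wpi_{i^*}(H,n)$.
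\end{stmt}

Statement A cannot be proved for all $H$: we show in Section~\ref{sec:sharp} that it is false for $H=\overline{K}_2\vee 3K_2$. We prove it, with a smaller bound, for every $H$ for which it is true.

The obstacle is that a realization may have $t$ dominating vertices, which use up $t$ from every other degree. Accordingly, call a nonincreasing sequence $(d_1,d_2,\ldots)$ with at least $k$ terms \emph{blocked at $t$} if $H$ has no induced subgraph of order $k-t$ whose degree sequence $(f_1,\ldots,f_{k-t})$ satisfies
\[
t+f_j\le d_{t+j}\qquad\text{for } 1\le j\le k-t .
\]
Call $H$ \emph{tame} if the sequence $(c_1,\ldots,c_k)$ given by $c_j=\max\{h_j,\,k-\ell_{i^*}\}$ is not blocked at any $t$ with $0\le t<k-\alpha$.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[(a)] $H$ is tame.
\item[(b)] Every $n$-term graphic sequence that is degree sufficient for $H$ but not potentially $H$-graphic is $([k-i^*+1,k],\,8k^2)$-close to $\wpi_{i^*}(H,n)$.
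\item[(c)] Statement A holds for $H$.
\item[(d)] Assertion \textup{(b)} holds with some constant depending only on $H$ in place of $8k^2$.
\end{itemize}
\end{thm}

An $i$-vertex induced subgraph with maximum degree $\nabla_i$ shows that, for $\alpha<i\le k$,
\begin{equation}\label{eq:blocked}
\text{a sequence that is blocked at $k-i$ has } d_k<k-\ell_i .
\end{equation}
In particular, $H$ is tame whenever $i^*$ also minimizes $\ell_i$.

Our second theorem gives two corrected forms of Statement A. Both hold for every $H$, and neither requires degree sufficiency. Part (b) says that it is enough to minimize $i-\nabla_i$ in place of $2i-\nabla_i$.

\begin{thm}\label{thm:all}
Let $\pi$ be a graphic sequence with $n\ge k$ terms that is not potentially $H$-graphic.
\begin{itemize}
\item[(a)] Either $\pi$ is $([k-i^*+1,k],\,8k^2)$-close to $\wpi_{i^*}(H,n)$, or $\pi$ is $([k-i+1,k],\,1)$-close to $\wpi_i(H,n)$ for some $i$ with $\ell_i<\ell_{i^*}$.
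\item[(b)] If $\ell_m=\min_i\ell_i$, then $\pi$ is $([k-m+1,k],\,8k^2)$-close to $\wpi_m(H,n)$.
\end{itemize}
\end{thm}

The sharpness of the bound in Statement A for $\alpha\gg k^{1/2}$ was left open in \cite{EFMW}. Theorem~\ref{thm:main} shows that no dependence on $\alpha$ is needed.

Two ideas in our proof are taken from \cite{EFMW} and \cite{FLMW}. One is to look for a supergraph $K_t\vee F$ of $H$, with $t$ determined by the number of terms that are at least $k-1$. The other is to apply edge exchanges to a realization that contains as much of a fixed graph as possible, as in \cite[Lemma 9]{EFMW} and the Bounded Maximum Degree Theorem of \cite{FLMW}. Those two results assume an upper bound on $d_1$. To handle large terms, \cite{EFMW} uses auxiliary ``want sequences'', several graphicality criteria, theorems of Yin and of Yin and Li, and a long analysis of the Kleitman--Wang algorithm. We replace all of this with one inequality, Lemma~\ref{lem:exchange}(iii), which lets the exchange argument work with no bound on $d_1$. No outside result is used in our proofs.

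\section{Preliminaries}

Both theorems follow quickly from the next lemma, which we prove in Section~\ref{sec:key}.

\begin{lem}\label{lem:key}
Let $J=K_t\vee F$ have order $k$, where $0\le t<k$. Let $\pi=(d_1,\ldots,d_n)$ be a graphic sequence that is degree sufficient for $J$ but not potentially $J$-graphic.
\begin{itemize}
\item[(a)] If $d_{t+1}\le k-2$, then $\sum_{j>k}(d_j-t)^+\le 2k^2$.
\item[(b)] If $F$ has no edges, then $d_k\le 2k-2$ and $\sum_{j>k}(d_j-t+1)^+\le 6k^2$.
\end{itemize}
\end{lem}

The following lemma contains all of the edge exchanges that we need. Let $G$ and $J$ be graphs with $V(J)\subseteq V(G)$. Call $G$ \emph{$J$-optimal} if no graph on $V(G)$ with the same degree as $G$ at every vertex contains more edges of $J$. An edge of $G$ is \emph{free} if it is not an edge of $J$, and $\Phi(x)$ is the set of vertices joined to $x$ by free edges. Degrees, neighborhoods and the word ``misses'' refer to $G$ unless marked otherwise.

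\begin{lem}\label{lem:exchange}
Let $G$ be $J$-optimal and let $uv\in E(J)\setminus E(G)$. The following hold for all $a\in\Phi(u)$ and $b\in\Phi(v)$.
\begin{itemize}
\item[(i)] $a\in N[b]$.
\item[(ii)] If $xy$ is a free edge, then $x\in N[a]$ or $y\in N[b]$.
\item[(iii)] If $x\in V(J)$ and $d(x)\ge d(b)$, then $|\Phi(u)\setminus N[x]|\le|N_J[x]\setminus N[b]|$.
\item[(iv)] If $d(v)\ge d(a)$, then $a$ misses a vertex of $N_J(v)$.
\end{itemize}
By symmetry, they also hold with $(u,a)$ and $(v,b)$ interchanged.
\end{lem}

\begin{proof}
Since $uv\notin E(G)$, neither $a$ nor $b$ lies in $\{u,v\}$.

(i) Otherwise, replacing the free edges $ua,vb$ by the non-edges $uv,ab$ preserves all degrees and gains an edge of $J$.

(ii) Suppose that $x\notin N[a]$ and $y\notin N[b]$. Then $x\notin\{u,a\}$ and $y\notin\{v,b\}$, so the free edges $ua,vb,xy$ are distinct. The non-edges $uv,ax,by$ are also distinct, since $ax=by$ would force $x=b$, contrary to (i). Replacing the three edges by the three non-edges preserves all degrees and gains an edge of $J$.

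(iii) We may assume that $x$ misses some vertex of $\Phi(u)$. Applying (ii) with that vertex as $a$ gives $\Phi(x)\subseteq N[b]$. Also $\Phi(u)\subseteq N[b]$ by (i). Hence
\[
|\Phi(u)\setminus N[x]|\le|N[b]\setminus N[x]|\le|N[x]\setminus N[b]|\le|N_J[x]\setminus N[b]|,
\]
where the middle inequality uses $d(x)\ge d(b)$.

(iv) We have $u\in N(a)\setminus N[v]$. As $d(v)\ge d(a)$, there is also a vertex in $N(v)\setminus N[a]$. By (i) it is not in $\Phi(v)$, so it is in $N_J(v)$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Before proving the theorems, we show that Statement A needs a correction and that the order $k^2$ cannot be improved. All sequences in this section have positive terms, as is assumed in \cite{EFMW}.

Let $H=\overline{K}_2\vee 3K_2$, so that $k=8$, $\alpha=3$, and $H$ has degree sequence $(6^2,3^6)$. For $i=4,\ldots,8$, the values of $\nabla_i$ are $1,1,1,5,6$, and those of $2i-\nabla_i$ are $7,9,11,9,10$. Thus $i^*=4$ and
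\[
\wpi_{i^*}(H,n)=\bigl((n-1)^4,4^{n-4}\bigr).
\]
For $p\ge2$ and $n=5p+7$, the graph $K_1\vee(K_{1,5}\cup pK_5)$ has degree sequence
\[
\pi=\bigl(n-1,\,6,\,5^{5p},\,2^5\bigr),
\]
which is degree sufficient for $H$. If a realization of $\pi$ contained $H$, then two of its vertices would have six common neighbors. These could only be the vertices of degrees $n-1$ and $6$. But those two are adjacent, so they have at most five common neighbors. Hence $\pi$ is not potentially $H$-graphic.

Leveling off terms $5$ through $8$ leaves $\pi$ unchanged, and each of the terms $5$ through $5p+2$ must then be lowered by $1$. The editing required is $5p-2$, while Statement A allows $1560$. So Statement A fails when $p\ge313$.

The error occurs in Case 4a of the proof of \cite[Theorem 11]{EFMW}. After $t$ vertices are deleted, a lower bound of $k-\ell_{i^*}-t$ is obtained for the relevant degrees, but $k-\ell_{i^*}$ is then compared with $\nabla_{k-t}$. In our example $t=1$ and $k-\ell_{i^*}-t=4<5=\nabla_{k-t}$.

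A similar construction works for every graph that is not tame.

\begin{prop}\label{prop:wild}
If $H$ is not tame, then assertion \textup{(d)} of Theorem~\ref{thm:main} fails.
\end{prop}

\begin{proof}
Let $r=k-\ell_{i^*}$, and suppose that $(c_1,\ldots,c_k)$ is blocked at $t<k-\alpha$. By \eqref{eq:ell}, $t<r$. Join $K_t$ to the disjoint union of the stars $K_{1,c_j-t}$ for $t<j\le k$ and $p$ copies of $K_{r-t+1}$. The resulting graph has degree sequence
\[
\pi=\bigl((n-1)^t,\,c_{t+1},\ldots,c_k,\,r^{p(r-t+1)},\,t+1,\ldots,t+1\bigr),
\]
which is degree sufficient for $H$ and blocked at $t$.

Suppose that a realization of $\pi$ contains $H$. Choose $k-t$ vertices of $H$ that are not among the $t$ dominating vertices, and let $(f_1,\ldots,f_{k-t})$ be the degree sequence of the subgraph of $H$ that they induce. For each $j$, at least $j$ of the chosen vertices have degree at least $t+f_j$ in the realization. Thus $d_{t+j}\ge t+f_j$ for all $j$, although $\pi$ is blocked at $t$.

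So $\pi$ is not potentially $H$-graphic. Beyond position $k$, at least $p$ terms of $\pi$ equal $r$, while all terms of $\wpi_{i^*}(H,n)$ are less than $r$. The editing required is therefore at least $p$, which is arbitrary.
\end{proof}

That quadratic editing can be necessary is shown by the following example from \cite{EFMW}. Let $H=K_k$ with $k\ge4$. Every $\ell_i$ equals $1$, so $H$ is tame and $i^*=2$. The realizations of $(n-1,(2k-5)^{2k-3},1^{n-2k+2})$ consist of a dominating vertex, its pendant neighbors, and the complement of a $2$-regular graph of order $2k-3$. Such a complement has no clique of order $k-1$, so no realization contains $K_k$. Each of the terms $k-1$ through $2k-2$ must be lowered from $2k-5$ to $k-2$, for a total of $k(k-3)$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:all}}

Let $\pi=(d_1,\ldots,d_n)$ be graphic with $n\ge k$, let $\alpha<m\le k$, and put $r=k-\ell_m$. After terms $k-m+1$ through $k$ are leveled off, the editing needed to obtain a sequence majorized by $\wpi_m(H,n)$ is at most
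\[
E_m=m\,(d_k-r+1)^+ +\sum_{j>k}(d_j-r+1)^+ +1 .
\]
The final $1$ accounts for the parity adjustment in $\wpi_m(H,n)$. Note that $E_m=1$ if $d_k<k-\ell_m$. We deduce both theorems from one statement.

\begin{lem}\label{lem:reduce}
Suppose that $\pi$ is not potentially $H$-graphic, that $\ell_m\le\alpha$, and that $E_m>8k^2$. Then $d_k\ge k-\ell_m$, and $\pi$ is blocked at some $t$ with $0\le t<k-\alpha$.
\end{lem}

\begin{proof}
Since $E_m>1$, we have $d_k\ge r\ge k-\alpha\ge1$. Let $t$ be the number of terms among $d_1,\ldots,d_{k-\alpha}$ that are at least $k-1$.

If $t=k-\alpha$, then $\pi$ is degree sufficient for $K_t\vee\overline{K}_\alpha$, which contains $H$. As $r\ge t$, Lemma~\ref{lem:key}(b) gives $E_m\le k(2k-2)+6k^2+1\le8k^2$, a contradiction.

So $t<k-\alpha$, and hence $d_{t+1}\le k-2$ and $r-1\ge t$. If $\pi$ is not blocked at $t$, then it is degree sufficient for $K_t\vee F$ for some induced subgraph $F$ of $H$ of order $k-t$. This graph contains $H$, so Lemma~\ref{lem:key}(a) gives $E_m\le k(k-2)+2k^2+1$, again a contradiction.
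\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $8k^2\le(6\alpha+3)k^2$, (b) implies (c). Clearly (c) implies (d), and (d) implies (a) by Proposition~\ref{prop:wild}.

Finally, suppose that $\pi$ violates (b), so that $E_{i^*}>8k^2$. By \eqref{eq:ell} and Lemma~\ref{lem:reduce}, $d_k\ge k-\ell_{i^*}$ and $\pi$ is blocked at some $t<k-\alpha$. Degree sufficiency now gives $d_j\ge c_j$ for all $j\le k$. Hence $(c_1,\ldots,c_k)$ is also blocked at $t$, and $H$ is not tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $m$ be $i^*$ or an index minimizing $\ell_i$. In either case $\ell_m\le\alpha$ by \eqref{eq:ell}. If $E_m\le 8k^2$ we are done. Otherwise, Lemma~\ref{lem:reduce} and \eqref{eq:blocked} give an index $i$ with $k-\ell_m\le d_k<k-\ell_i$. Then $\ell_i<\ell_m$ and $E_i=1$. This is the second alternative in (a), and it is impossible in (b).
\end{proof}

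\subsection{Proof of Lemma \ref{lem:key}}\label{sec:key}

Let $S=\{v_1,\ldots,v_k\}$ and $T=\{v_1,\ldots,v_t\}$. Place $J$ on $S$ so that $K_t$ lies on $T$ and $d_J(v_j)\le d_j$ for all $j\le k$. Let $G$ be a $J$-optimal graph on $\{v_1,\ldots,v_n\}$ with $d(v_j)=d_j$ for all $j$.

We use two simple facts. By degree sufficiency, each end of an edge in $E(J)\setminus E(G)$ lies on a free edge. Since the vertices of $T$ are dominating in $J$, no free edge joins a vertex of $T$ to a vertex of $S$.

As $G$ does not contain $J$, we may fix $uv\in E(J)\setminus E(G)$. Put $A=\Phi(u)$ and $B=\Phi(v)$. These sets are nonempty and disjoint from $T$. Below, (i)--(iv) refer to Lemma~\ref{lem:exchange}.

\medskip
\noindent\textbf{Part (a).}
Fix $a\in A$ and $b\in B$. The sum is at most the number of ordered pairs $(x,y)$ of adjacent vertices with $x\notin T$ and $y\notin S$. Each such edge $xy$ is free, so by (ii) we have $x\in N[a]\setminus T$ or $y\in N[b]\setminus T$. All vertices outside $T$, including $a$ and $b$, have degree at most $k-2$. Hence there are at most $2(k-1)(k-2)$ such pairs.

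\medskip
\noindent\textbf{Part (b).}
A theorem of Yin and Li \cite{YL} gives a slightly better bound than our first claim, but the direct proof is short.

\begin{cl}\label{cl:dk}
$d_k\le2k-2$.
\end{cl}

\begin{proof}
Suppose not. Each of $u$ and $v$ has at most $k-2$ neighbors in $S$, so $A\setminus S$ and $B\setminus S$ each have at least $k+1$ vertices. Choose a vertex of $(A\cup B)\setminus S$ that misses the fewest vertices of $S$, say $\nu$ of them. By (iv), $\nu\ge1$. By symmetry we may assume that this vertex is $b\in B$.

Every $x\in S$ has $d(x)\ge d(b)$, so by (iii) it misses at most $\nu$ vertices of $A$. Counting the non-edges between $S$ and $A\setminus S$ gives $(k+1)\nu\le k\nu$, a contradiction.
\end{proof}

Since $F$ has no edges, we may assume from now on that $u\in T$. Then $t\ge1$ and $A\cap S=\emptyset$. Moreover,
\begin{equation}\label{eq:deg}
|N[x]|\le d(u)+1\le|A|+k\qquad\text{for all }x\notin T.
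\end{equation}
Let $e=d_k-t+1$. Then $1\le e\le d_k$, and each term of the sum in (b) is at most $e$.

\begin{cl}\label{cl:b}
Some $b\in B$ satisfies $e\cdot d(b)\le4k^2$.
\end{cl}

\begin{proof}
Any $b\in B\setminus S$ satisfies $e\cdot d(b)\le d_k^2\le4k^2$, so assume that $B\subseteq S$. Then $v\notin T$, so $N_J(v)=T$ and $N(v)\subseteq B\cup(T\setminus\{u\})$. Therefore
\[
e\le d(v)-t+1\le|B|\le k .
\]
No $x\in T$ misses a vertex $b\in B$. Indeed, we would then have $xb\in E(J)\setminus E(G)$ and $v\in\Phi(b)$, and (i) applied to $xb$ would give $\emptyset\ne\Phi(x)\subseteq N[v]\subseteq S$. This is impossible for $x\in T$.

Choose $a\in A$ missing the fewest vertices of $T$, say $\mu$, and $b\in B$ missing the fewest vertices of $S$, say $\nu$. By (iv), $\mu\ge1$. Each $x\in T$ has $d(x)\ge d(b)$, so by (iii) it misses at most $\nu$ vertices of $A$. Each $x\in S\setminus T$ has $d(x)\ge d(a)$ and $N_J[x]=T\cup\{x\}$, so by the symmetric form of (iii) it misses at most $\mu+1\le2\mu$ vertices of $B$. Counting the pairs that miss each other in $A\times T$ and in $B\times S$ gives
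\[
|A|\,\mu\le k\nu\qquad\text{and}\qquad|B|\,\nu\le2k\mu .
\]
Hence $|A||B|\le2k^2$, and \eqref{eq:deg} yields $e\cdot d(b)\le|B|(|A|+k)\le3k^2$.
\end{proof}

Fix $b$ as in Claim~\ref{cl:b}. Since $v\in N[b]\cap S$, the set $N[b]\setminus S$ has at most $d(b)$ vertices. They contribute at most $4k^2$ to the sum in (b).

It remains to consider the set $Y$ of vertices outside $S\cup N[b]$. By (i), $Y$ is disjoint from $A$. Thus each $y\in Y$ misses $u$, and so has at least $d(y)-t+1$ neighbors outside $T$. Let $X$ be the set of vertices outside $T$ that have a neighbor in $Y$. Every edge meeting $Y$ is free, so (ii) gives $X\subseteq N[a]$ for every $a\in A$.

This has two consequences. First, $|X|\le d_k+1\le2k$. Second, each $x\in X$ satisfies $A\subseteq N[x]$, so by \eqref{eq:deg} it has at most $k$ neighbors in $Y$. Therefore
\[
\sum_{y\in Y}(d(y)-t+1)^+\le\sum_{x\in X}|N(x)\cap Y|\le2k^2 .
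\]
The sum in (b) is thus at most $6k^2$, which completes the proof. \qed

\end{document}
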